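\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{cond*}{Condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the theorem of Demeyer and Perucca on the support problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ and $Q$ be rational points on an abelian variety $A$ over a number field $K$, and suppose that $\ord(Q \bmod \frakp)$ divides $\ord(P \bmod \frakp)$ for almost every prime $\frakp$. Demeyer and Perucca proved that, if $\End_K(A)$ is a maximal order, then $Q$ differs by a rational torsion point from the image of $P$ under an endomorphism, and that no torsion point is needed if $P$ generates a torsion-free module. We give a short proof. It rests on the observation that, for any $A$, the Zariski closure of $\Z(P,Q)$ is the graph of a homomorphism.
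\end{abstract}

\section{Introduction}

Fix a number field $K$ and an abelian variety $A$ over $K$. Two points $P$, $Q$ of $A(K)$ satisfy the condition of the support problem if $\ord(Q \bmod \frakp)$ divides $\ord(P \bmod \frakp)$ for almost every prime $\frakp$ of $K$, that is, with finitely many exceptions. One would like to conclude that $Q=\phi(P)$ for some $\phi\in\End_K(A)$.

Khare and Prasad obtained this conclusion for points of infinite order on simple abelian varieties (\cite[Theorem 1]{KP}). Larsen showed that it can fail in general, but that it always holds for some positive multiple $cQ$ in place of $Q$ (\cite[Theorem 1 and Proposition 2]{Larsen}). A single integer $c$ works for all pairs of points (\cite[Proposition 10]{Perucca2}), and the least one is called the constant of the support problem. Demeyer and Perucca studied the following question in \cite{DP}:

\begin{question}\label{question}
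Is the exponent of $A(K)_\mathrm{tor}$ a multiple of this constant?
\end{question}

They gave counterexamples, and a positive answer when $A=\prod A_i^{e_i}$ with the $A_i$ being $K$-simple, pairwise not $K$-isogenous, and such that each $\End_K(A_i)$ is a maximal order. Their main theorem (\cite[Theorem 5.1]{DP}) concerns $A=\prod A_i$ and a torsion-free $\End_K(A)$-submodule $\calM$ of $A(K)$. It says that $Q$ lies in $\calM$ as soon as the order of $(Q \bmod \frakp)$ divides the exponent of $(\calM \bmod \frakp)$ for almost every $\frakp$. According to \cite{DP}, the answer to Question~\ref{question} is also positive whenever the Tate modules of $A$ are integrally semi-simple, by the unpublished manuscript \cite{LS}, which we have not seen.

In this paper, we give a short proof of the main theorem of \cite{DP} and of its two corollaries, see Theorem~\ref{main} and Corollary~\ref{points}. Write $G_P$ for the Zariski closure of $\Z P$, an algebraic subgroup which need not be connected. The first step is the following criterion, in which there is no constant and no hypothesis on endomorphisms:

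\begin{theorem}\label{graph}
Let $A$ and $B$ be abelian varieties over a number field $K$, let $P\in A(K)$ and let $Q\in B(K)$. Then $\ord(Q \bmod \frakp)$ divides $\ord(P \bmod \frakp)$ for almost every prime $\frakp$ of $K$ if and only if there is a $K$-homomorphism of algebraic groups $\psi\colon G_P\to B$ with $\psi(P)=Q$.
\end{theorem}

The second step is to show that, if $P$ generates a projective module, then some homomorphism from $A$ to $G_P$ fixes $P$ (Proposition~\ref{retraction}). Composing it with $\psi$ gives the required endomorphism.

For comparison, the proof in \cite{DP} constructs an infinite extension of $K$ by a theorem of Frey and Jarden. Over that field it enlarges $\calM$ to a free module, after showing separately that $\calM$ and $Q$ generate a torsion-free module. The free case is quoted from \cite[Proposition 9]{Perucca2}, whose proof starts from a relation $\phi(P)=cQ$, as in Larsen's theorem, and removes the prime factors of $c$ one by one. We need none of these steps, and we assume no earlier result on the support problem or on Kummer theory. Apart from textbook material, we quote only the theorems of Faltings and Bogomolov stated in section~\ref{sec-reductions}, on which the earlier proof also depends.

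Several ingredients are not new. The use of projective modules over maximal orders is the idea of \cite{DP}. Proposition~\ref{coprime} is known (\cite[Lemma 5]{KP}, \cite[Theorem 4.1]{Pink}, \cite[Theorem 7]{Perucca1}), and we include a direct proof. The device of applying it to a translate by a torsion point comes from \cite{KP} and \cite{Perucca1}. Passing through a map $A\to G_P$ occurs in the proof of \cite[Proposition 10]{Perucca2}, where that map sends $P$ to a multiple of $P$. The results closest to Theorem~\ref{graph} are \cite[Proposition 9]{Perucca2}, which covers the case $G_P=A$, and \cite[Theorem 1]{Perucca3}, which describes the orders of reductions in terms of torsion points on a Zariski closure. We have not found the criterion itself in the literature.

\section{A result on projective modules}

All modules are left modules, and \emph{torsion-free} refers to the underlying abelian group. The ring $\End_K(A)$ is an order in the semisimple algebra $\End_K(A)\otimes\Q$. By the Mordell--Weil Theorem, every submodule of $A(K)$ is a finitely generated group.

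We recall two facts on maximal orders in semisimple $\Q$-algebras. Matrix rings over maximal orders and finite products of maximal orders are again maximal orders (\cite[(8.7), (10.5)]{Reiner}). A maximal order $R$ is hereditary, so that every submodule of $R^r$ is projective (\cite[(21.4), (2.44)]{Reiner}). The second fact has the following standard consequence:

\begin{lemma}\label{projective}
A finitely generated torsion-free module $\calM$ over a maximal order $R$ is projective.
\end{lemma}

\begin{proof}
The module $\calM$ embeds in $\calM\otimes\Q$, which embeds in some $(R\otimes\Q)^r$ by semisimplicity. Clearing denominators, we embed $\calM$ in $R^r$.
\end{proof}

The next result holds for any abelian variety $A$ over $K$.

\begin{prop}\label{retraction}
Suppose that $P_1,\dots,P_n\in A(K)$ generate a projective $\End_K(A)$-module $\calM$, and set $P=(P_1,\dots,P_n)\in A^n(K)$. Then there is a $K$-homomorphism $\rho\colon A^n\to G_P$ with $\rho(P)=P$.
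\end{prop}

\begin{proof}
Evaluation at $P$ is a surjection of modules $\Hom_K(A^n,A)\to\calM$, so it has an $\End_K(A)$-linear section $s$. Define
$$
\rho=\bigl(s(P_1),\dots,s(P_n)\bigr)\colon A^n\to A^n.
$$
Since $s$ is a section, $\rho(P)=P$. Since $s$ is linear, for every $\alpha=(\alpha_1,\dots,\alpha_n)$ in $\Hom_K(A^n,A)$ we have
\begin{equation}\label{section}
\alpha\circ\rho=\sum_i \alpha_i\circ s(P_i)=s(\alpha(P)).
\end{equation}
The Poincar\'e Reducibility Theorem gives a $K$-homomorphism $A^n/G_P\to A^n$ with finite kernel. Composing with the quotient map, we obtain $\beta\in\End_K(A^n)$ whose kernel contains $G_P$ with finite index. Each component of $\beta$ kills $P$, so $\beta\circ\rho=0$ by \eqref{section}. The image of $\rho$ is connected, hence it is contained in $G_P$.
\end{proof}

\section{Preliminaries on reductions of points}\label{sec-reductions}

Let $Y$ be a non-zero abelian variety over a number field $L$ and let $\ell$ be a prime number. Write $\Gamma=\gal(\bar L/L)$ and let $T_\ell$ be the Tate module of $Y$. We use the following two theorems:
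\begin{itemize}
\item (Faltings, \cite[S\"atze 3 and 4]{Faltings}) The representation of $\Gamma$ on $T_\ell\otimes\Q$ is semisimple, and $\End_\Gamma(T_\ell)=\End_L(Y)\otimes\Z_\ell$.
\item (Bogomolov, \cite[Corollaire 1]{Bogomolov}) The image of $\Gamma$ in $\operatorname{Aut}(T_\ell)$ contains an open subgroup of the scalars $\Z_\ell^\times$.
\end{itemize}
Recall also that, at a prime of good reduction not over $\ell$, reduction is bijective on $\ell^n$-torsion points for every $n$ (see \cite[Theorem C.1.4]{HS}).

The first step of the proof below follows the method of Ribet (\cite{Ribet}), with the computation behind Sah's lemma written out. The last step is that of Khare and Prasad (\cite[Lemma 5]{KP}).

\begin{prop}\label{coprime}
Let $y\in Y(L)$ be such that $\Z y$ is Zariski-dense in $Y$. Then the order of $(y \bmod \frakq)$ is coprime to $\ell$ for a set of primes $\frakq$ of $L$ of positive Dirichlet density.
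\end{prop}

\begin{proof}
Choose points $y_n\in Y(\bar L)$ with $y_0=y$ and $\ell y_{n+1}=y_n$. The map
$$
\kappa\colon\Gamma\to T_\ell,\qquad \kappa(\sigma)=(\sigma y_n-y_n)_n
$$
is continuous and satisfies $\kappa(\sigma\tau)=\kappa(\sigma)+\sigma\kappa(\tau)$. Let $N$ be the kernel of the action of $\Gamma$ on $T_\ell$. On $N$ the map $\kappa$ is a homomorphism, and $\kappa(\sigma\tau\sigma^{-1})=\sigma\kappa(\tau)$ for $\sigma\in\Gamma$ and $\tau\in N$. So $W=\kappa(N)$ is a compact $\Gamma$-stable subgroup of $T_\ell$, and in particular a $\Z_\ell$-submodule.

By Bogomolov's theorem, some $h\in\Gamma$ acts on $T_\ell$ as a scalar $\lambda$ of infinite order. For each $\sigma\in\Gamma$ we have $h\sigma=\tau\sigma h$ with $\tau\in N$. Applying $\kappa$ to this equality gives
\begin{equation}\label{sah}
(\lambda-1)\kappa(\sigma)\equiv(\sigma-1)\kappa(h) \pmod W.
\end{equation}

\textit{Step 1: $W$ has finite index in $T_\ell$.}
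Otherwise, Faltings' theorem gives a non-zero $f\in\End_L(Y)\otimes\Z_\ell$ with $f(W)=0$: take a multiple of the projection onto a $\Gamma$-stable complement of $W\otimes\Q$. Put $f'=(\lambda-1)f$ and $t=(t_n)_n=f(\kappa(h))$. By \eqref{sah},
$$
f'(\kappa(\sigma))=\sigma t-t\qquad\text{for all }\sigma\in\Gamma.
$$
Given $n$, choose $\phi\in\End_L(Y)$ congruent to $f'$ modulo $\ell^n$. The last equation, read in $Y[\ell^n]$, says that $\phi(y_n)-t_n$ is fixed by $\Gamma$. Multiplying by $\ell^n$, we find $\phi(y)\in\ell^nY(L)$. Thus the element $f'(y)$ of the finitely generated $\Z_\ell$-module $Y(L)\otimes\Z_\ell$ is divisible by every $\ell^n$, so it is zero. However, evaluation at $y$ is injective on $\End_L(Y)$ because $\Z y$ is dense, and it remains injective after tensoring with $\Z_\ell$. Hence $f'=0$, which is a contradiction.

\textit{Step 2: some $g\in\Gamma$ fixes every $y_n$ and acts on $T_\ell$ as a scalar $\mu\neq1$.}
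Choose $a$ with $\ell^aT_\ell\subseteq W$, and then $j\geq1$ such that $h^j$ fixes $y_a$. We have $\kappa(h^j)\in\ell^aT_\ell\subseteq W$, so $\kappa(\tau)=-\kappa(h^j)$ for some $\tau\in N$. Take $g=\tau h^j$ and $\mu=\lambda^j$.

\textit{Step 3: conclusion.}
Let $n$ be the $\ell$-adic valuation of $\mu-1$, so that $g$ fixes no point of order $\ell^{n+1}$. By the Chebotarev Density Theorem, a positive density of primes $\frakq$ of $L$ admit the restriction of $g$ as a Frobenius element in the finite Galois extension $L(Y[\ell^{n+1}],y_n)$ of $L$. We may assume that $\frakq$ is of good reduction and not over $\ell$. The finite group of points of $(Y \bmod \frakq)$ over the residue field of $\frakq$ then contains the reduction of $y_n$ and has no element of order $\ell^{n+1}$. Therefore the reduction of $y=\ell^ny_n$ has order coprime to $\ell$.
\end{proof}

\section{The condition of the support problem as a graph condition}

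We name the two conditions as in \cite{DP}. The first one concerns points $P$ and $Q$, possibly on different abelian varieties. The second one concerns a submodule $\calM$ of $A(K)$ and a point $Q\in A(K)$.

\begin{cond*}[SP]
We have $\ord(Q \bmod \frakp)\mid\ord(P \bmod \frakp)$ for almost every prime $\frakp$ of $K$.
\end{cond*}

\begin{cond*}[SPM]
We have $\ord(Q \bmod \frakp)\mid\exp(\calM \bmod \frakp)$ for almost every prime $\frakp$ of $K$.
\end{cond*}

The order of a reduction does not change under extension of the base field, so both conditions persist over finite extensions of $K$.

\begin{proof}[Proof of Theorem~\ref{graph}]
If $\psi$ exists, it can be reduced modulo almost every prime, and (SP) follows.

Conversely, assume (SP). Let $x=(P,Q)$ and let $X=G_x\subseteq A\times B$, with identity component $X^0$. The first projection maps $X$ onto $G_P$. It suffices to prove that this map is injective on $\bar K$-points: in characteristic zero it is then a $K$-isomorphism, and $X$ is the graph of the desired $\psi$.

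Suppose that it is not injective. Its kernel is a non-zero algebraic subgroup of $\{0\}\times B$, so it contains a point $(0,U)$ of some prime order $\ell$. Since $x$ generates the finite group $X/X^0$, there is an integer $k\geq1$ such that
$$
y=kx-(0,U)=(kP,\,kQ-U)
$$
lies in $X^0$. The group $\Z y$ contains $\ell kx$, so its closure has finite index in $X$. Hence $\Z y$ is dense in $X^0$.

By Proposition~\ref{coprime} (or trivially, if $X^0=0$) there are infinitely many primes $\frakq$ of $L=K(U)$ for which the order $m$ of $(y \bmod \frakq)$ is coprime to $\ell$. For these primes,
$$
mkP\equiv0\quad\text{and}\quad mkQ\equiv mU\pmod{\frakq}.
$$
For almost all of them, (SP) forces $mU\equiv0\pmod\frakq$ while $(U \bmod \frakq)$ has order $\ell$. This is a contradiction.
\end{proof}

The primes of $K$ lying under the primes $\frakq$ above have positive lower density. So here and in the next section it is enough to assume (SP) or (SPM) on a set of primes of Dirichlet density $1$.

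\section{Consequences for the constant of the support problem}

Suppose that $A=\prod A_i^{e_i}$, where the $A_i$ are $K$-simple and pairwise not $K$-isogenous and each $\End_K(A_i)$ is a maximal order. Then $\End_K(A)$ is the product of the matrix rings $\mathrm{M}_{e_i}(\End_K(A_i))$, so it is a maximal order. The results below therefore apply to all the varieties considered in \cite[Section 5]{DP}. In particular, the following theorem contains \cite[Theorem 5.1]{DP}.

\begin{theorem}\label{main}
Let $A$ be an abelian variety over a number field $K$, let $\calM$ be an $\End_K(A)$-submodule of $A(K)$ and let $Q\in A(K)$ satisfy (SPM). If $\calM$ is projective, then $Q\in\calM$. In particular, this holds if $\End_K(A)$ is a maximal order and $\calM$ is torsion-free.
\end{theorem}

\begin{proof}
Let $P_1,\dots,P_n$ generate $\calM$ as a group and put $P=(P_1,\dots,P_n)$. The order of $(P \bmod \frakp)$ is the exponent of $(\calM \bmod \frakp)$, so $P$ and $Q$ satisfy (SP). Proposition~\ref{retraction} and Theorem~\ref{graph} provide $K$-homomorphisms
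$$
A^n\stackrel{\rho}{\longrightarrow}G_P\stackrel{\psi}{\longrightarrow}A
$$
whose composition maps $P$ to $Q$. This means that $Q=\sum_i\phi_i(P_i)$ with $\phi_i\in\End_K(A)$, so $Q\in\calM$. The last assertion follows from Lemma~\ref{projective}.
\end{proof}

Modules with torsion are handled as in \cite{DP}, by multiplying by the exponent of the torsion part.

\begin{cor}\label{torsion}
Suppose that $\End_K(A)$ is a maximal order. Let $\calM$ be any submodule of $A(K)$ and let $e$ be the exponent of $\calM_\mathrm{tor}$. A point $Q\in A(K)$ satisfies (SPM) if and only if $Q\in\calM+A(K)[e]$.
\end{cor}

\begin{proof}
If $Q$ and $\calM$ satisfy (SPM), then so do $eQ$ and $e\calM$. The module $e\calM$ is torsion-free, so $eQ\in e\calM$ by Theorem~\ref{main}. This gives $Q\in\calM+A(K)[e]$. The converse holds because $e$ divides the exponent of $(\calM \bmod \frakp)$ for almost every $\frakp$.
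\end{proof}

Following \cite{DP}, call a finite module \emph{semi-cyclic} if $U$ lies in the submodule generated by $V$ whenever $\ord(U)$ divides $\ord(V)$. We finally recover \cite[Corollaries 5.2 and 5.4]{DP} and the answer to Question~\ref{question}.

\begin{cor}\label{points}
Suppose that $\End_K(A)$ is a maximal order, and let $P,Q\in A(K)$ satisfy (SP).
\begin{enumerate}
\item If the module generated by $P$ is torsion-free, then $Q=\phi(P)$ for some $\phi\in\End_K(A)$.
\item If $c$ is a positive integer such that $c\cdot A(K)_\mathrm{tor}$ is semi-cyclic, then $Q-\phi(P)\in A(K)[c]$ for some $\phi\in\End_K(A)$.
\end{enumerate}
In particular, the constant of the support problem divides the exponent of $A(K)_\mathrm{tor}$.
\end{cor}

\begin{proof}
The module $\calM=\End_K(A)\cdot P$ contains $P$, so $Q$ and $\calM$ satisfy (SPM). The first assertion is thus a case of Theorem~\ref{main}.

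For the second one, let $e$ be the exponent of $\calM_\mathrm{tor}$ and choose $V\in\calM$ of order $e$. By Corollary~\ref{torsion}, there is $U\in A(K)[e]$ with $Q-U\in\calM$. The order of $cU$ divides that of $cV$, so $cU=\alpha(cV)$ for some $\alpha\in\End_K(A)$. Then $Q$ is the sum of $(Q-U)+\alpha(V)\in\calM$ and $U-\alpha(V)\in A(K)[c]$.

Now take for $c$ the exponent of $A(K)_\mathrm{tor}$. The zero module is semi-cyclic, so $cQ\in\End_K(A)\cdot P$ for every pair satisfying (SP). The integers with this property form an ideal, and its positive generator is the constant of the support problem.
\end{proof}

\end{document}
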